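\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Ricc}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lip}{\mathrm{Lip}}
\renewcommand{\div}{\mathrm{div}}

\title[The Liouville theorem for minimal graphs]{A short proof of the Liouville theorem for minimal graphs over manifolds with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, Mari and Rigoli showed that an entire minimal graph over a complete manifold with $\Ricc\ge0$ is horizontal if the negative part of its height is $\mathcal{O}(r/\log r)$, where $r$ is the distance from a point. Ding later relaxed this to the sharp condition $o(r)$. We deduce both theorems from the Jacobi equation and Bishop's volume bound by three integrations by parts. The proof uses no Harnack, Sobolev, Poincar\'e or mean value inequality and no iteration, and it gives an explicit gradient bound.
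\end{abstract}

\maketitle

This note gives an elementary proof of the Liouville theorem below, in which $u_-=\max\{0,-u\}$.

\begin{introtheorem}\label{thm_main}
Let $M$ be a connected, complete Riemannian manifold with $\Ricc\ge0$, and let $r$ be the distance from a point $o\in M$. Suppose that $u\in C^\infty(M)$ solves
\begin{equation}\tag{MSE}\label{MSE}
\div\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=0
\end{equation}
and that
\begin{equation}\label{sublinear}
u_-(x)=o\big(r(x)\big)\qquad\text{as }\,r(x)\to\infty.
\end{equation}
Then $u$ is constant. In particular, this is so when $u_-=\mathcal{O}(r/\log r)$.
\end{introtheorem}

The case $u_-=\mathcal{O}(r/\log r)$ is the main theorem of Colombo, Mari and Rigoli \cite{cmr}, and the statement under \eqref{sublinear} is due to Ding \cite{ding25}. Our contribution is the proof, which occupies Sections \ref{sec_prelim} and \ref{sec_proof} and uses no result of either paper.

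\section{Introduction}

For $M=\R^m$, Theorem \ref{thm_main} follows from the gradient estimate of Bombieri, De Giorgi and Miranda \cite{bdgm}, and affine functions show that $o(r)$ cannot be replaced by $\mathcal{O}(r)$. On manifolds with $\Ricc\ge0$, positive solutions were understood first. Rosenberg, Schulze and Spruck \cite{rss} proved that they are constant when the sectional curvature is also bounded below. That extra hypothesis was removed by Colombo, Magliaro, Mari and Rigoli \cite{cmmr} and, independently, by Ding \cite{ding21}. Solutions satisfying \eqref{sublinear} were treated under additional curvature or volume assumptions in \cite{rss,djx,ding_poincare,cgmr}.

The difficulty is that \eqref{MSE} is not uniformly elliptic until $|Du|$ is known to be bounded, while the usual ways of bounding $|Du|$ ask for more than $\Ricc\ge0$. Maximum principle arguments need control of the Hessian of $r$ beyond its trace (see \cite{cgmr} and the recent \cite{lixu}), and the method of \cite{bdgm} needs a Sobolev inequality on the graph. We know of two proofs that reach the growth $r/\log r$ under $\Ricc\ge0$ alone. To describe them, let $W=\sqrt{1+|Du|^2}$.
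\begin{itemize}
\item[(i)] In \cite{cmr}, $W$ is bounded through integral estimates on superlevel sets of $We^{-Cu}$, where the constant $C$, the level and the power of the cut-off all vary with the scale. Constancy is then a second step. It rests on Saloff-Coste's Harnack inequality \cite{sc} and on a mean value formula at infinity for uniformly elliptic operators, taken from \cite{cgmr}.
\item[(ii)] In \cite{ding25}, the Harnack inequality on minimal graphs of \cite{ding21} turns the bound on $u_-$ into a bound on $|u|$. An iteration on the powers of $\log W$ controls high moments of $W$, and a modified Moser iteration bounds $W$. A mean value formula at infinity again concludes.
\end{itemize}

The proof given here needs neither an upper bound for $u$ nor a preliminary bound for $W$. We tilt the height, setting $h=u+\eps r+\mathrm{const}$. By \eqref{sublinear} this is an exhaustion function, so its negative powers can serve as weights. On the set where the graph is steep compared with $\eps$, the functions $h$ and $u$ have almost the same gradient. That set is also the positivity set of a \emph{bounded} subharmonic function $f=(c-W^{-1})_+$ on the graph. Subharmonicity of $f$ bounds a weighted energy of $f^{p/2}$ from above, and harmonicity of $u$ bounds the same energy from below. For $p$ large and $\eps$ small, the two bounds are incompatible unless $f\equiv0$.

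Several ingredients are borrowed. The idea of working where $W$ is large, and of playing a Caccioppoli inequality there against polynomial volume growth, comes from \cite{cmr}. Lemma \ref{lem_energy} is a weighted form of the classical area estimate for minimal graphs, see \cite{bdgm,tru}; a version with an exponential weight is in \cite{cmr}. Lemma \ref{lem_cac} is the $L^p$ Caccioppoli inequality of Yau \cite{yau}. Cut-offs that combine the height with the distance appear in Korevaar's maximum principle argument \cite{korevaar} and in its refinement in \cite{cgmr}. What appears to be new is the comparison of the two bounds in Lemma \ref{lem_base}.

\section{Preliminary lemmas}\label{sec_prelim}

Let $(M,\sigma)$ be a connected, complete manifold of dimension $m\ge2$ with $\Ricc\ge0$, and let $u\in C^\infty(M)$ solve \eqref{MSE}. (If $m=1$, then $u'$ is constant and Theorem \ref{thm_main} is obvious.) We write $D$, $|\cdot|$, $\di v$ for the gradient, norm and volume element of $\sigma$, and $B_R=\{r<R\}$. We identify the graph of $u$ in $M\times\R$ with $(M,g)$, where $g=\langle\,,\rangle=\sigma+\di u\otimes\di u$, and we write $\nabla$, $\|\cdot\|$, $\di v_g$, $\Delta_g$ for the objects attached to $g$. Relations involving gradients of locally Lipschitz functions are meant almost everywhere.

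The inverse of $g$ is $g^{ij}=\sigma^{ij}-W^{-2}u^iu^j$. Hence $\|\nabla\varphi\|\le|D\varphi|$ and $\langle\nabla\varphi,\nabla u\rangle=W^{-2}\sigma(D\varphi,Du)$ for any locally Lipschitz $\varphi$. In particular,
\begin{equation}\label{basic}
\|\nabla u\|^2=\frac{|Du|^2}{W^2}=1-\frac1{W^2},\qquad
\|\nabla r\|\le1,\qquad
|\langle\nabla r,\nabla u\rangle|\le\frac1W .
\end{equation}
Since $\di v_g=W\di v$, the weak form of \eqref{MSE} reads
\begin{equation}\label{weak}
\int_M\langle\nabla\varphi,\nabla u\rangle\,\di v_g=0\qquad\forall\,\varphi\in\lip_c(M).
\end{equation}

The curvature assumption enters only through two classical facts. The first is the Jacobi equation for the vertical component $W^{-1}$ of the unit normal (see for instance \cite[Section 2]{cgmr}):
\begin{equation}\label{Jac}
\Delta_gW^{-1}=-\left(\|\II\|^2+\frac{\Ricc(Du,Du)}{W^2}\right)W^{-1}\le0,
\end{equation}
where $\II$ is the second fundamental form of the graph. The second is Bishop's inequality $\vol(B_R)\le\omega_mR^m$. Summing over dyadic annuli, it gives
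\begin{equation}\label{Bishop}
\int_M(1+r)^{-m-1}\,\di v<\infty.
\end{equation}

Assume now that
\begin{equation}\label{lower}
u\ge-ar-b\qquad\text{on }\,M
\end{equation}
for some constants $a,b\ge0$. For $\eps>a$ we define
\begin{equation}\label{h_def}
h=u+\eps r+b+1,\qquad\text{so that}\qquad h\ge1+(\eps-a)r.
\end{equation}
As $M$ is complete, the sublevel sets of $h$ are compact. Therefore $(h^{-k}-t)_+\in\lip_c(M)$ for all $k,t>0$. These are the only cut-off functions we shall use.

\begin{lemma}\label{lem_energy}
If \eqref{lower} holds and $h$ is given by \eqref{h_def}, then
\[
\int_Mh^{-m-1}\|\nabla u\|^2\,\di v_g<\infty.
\]
\end{lemma}

\begin{proof}
Take $\varphi=(h^{-m}-t)_+$ in \eqref{weak}. Using $\nabla h=\nabla u+\eps\nabla r$, and then \eqref{basic} and $\di v_g=W\di v$, we find
\[
\int_{\{h^{-m}>t\}}h^{-m-1}\|\nabla u\|^2\,\di v_g
=-\eps\int_{\{h^{-m}>t\}}h^{-m-1}\langle\nabla r,\nabla u\rangle\,\di v_g
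\le\eps\int_Mh^{-m-1}\,\di v.
\]
The last integral is finite by \eqref{Bishop} and \eqref{h_def}. Let $t\searrow0$.
\end{proof}

\begin{lemma}\label{lem_cac}
Let $c\in(0,1)$ and $f=(c-W^{-1})_+$. For every $p>2$ and $\psi\in\lip_c(M)$,
\[
(p-1)^2\int_M\psi^2f^{p-2}\|\nabla f\|^2\,\di v_g\le4\int_Mf^p\|\nabla\psi\|^2\,\di v_g.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{Jac} by $\psi^2f^{p-1}$ and integrate by parts. Only the set $\{f>0\}$ contributes, and there $\nabla W^{-1}=-\nabla f$. Thus
\begin{align*}
(p-1)\int_M\psi^2f^{p-2}\|\nabla f\|^2\,\di v_g
&\le-2\int_M\psi f^{p-1}\langle\nabla f,\nabla\psi\rangle\,\di v_g\\
&\le2\left(\int_M\psi^2f^{p-2}\|\nabla f\|^2\,\di v_g\right)^{\frac12}
\left(\int_Mf^p\|\nabla\psi\|^2\,\di v_g\right)^{\frac12}.
\end{align*}
All the integrals are finite, so the claim follows.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

Theorem \ref{thm_main} is the limiting case of the following gradient bound.

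\begin{lemma}\label{lem_base}
Let $M$ be a connected, complete manifold of dimension $m\ge2$ with $\Ricc\ge0$. If $u\in C^\infty(M)$ solves \eqref{MSE} and satisfies \eqref{lower}, then
\begin{equation}\label{gradient}
\frac{|Du|}{\sqrt{1+|Du|^2}}\le(2m-1)\,a\qquad\text{on }\,M.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic}, the left-hand side equals $\|\nabla u\|$. If \eqref{gradient} fails at a point $x_0$, we can choose $\eps>a$ and $s$ with
\[
(2m-1)\eps<s<\|\nabla u\|(x_0)<1.
\]
Let $h$ be as in \eqref{h_def}, and set
\[
\tau=\frac{\eps}{s}<\frac1{2m-1},\qquad f=\left(\sqrt{1-s^2}-W^{-1}\right)_+.
\]
Then $0\le f\le1$, and by \eqref{basic} we have $\{f>0\}=\{\|\nabla u\|>s\}$, an open set containing $x_0$. On this set $\|\nabla h-\nabla u\|\le\eps\le\tau\|\nabla u\|$, whence
\begin{equation}\label{close}
\|\nabla h\|\le(1+\tau)\|\nabla u\|,\qquad
\langle\nabla h,\nabla u\rangle\ge(1-\tau)\|\nabla u\|^2\qquad\text{on }\,\{f>0\}.
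\end{equation}
For $p>2$, consider
\[
I=\int_Mf^ph^{-m-1}\|\nabla u\|^2\,\di v_g,\qquad
J=\int_Mf^{p-2}h^{-m+1}\|\nabla f\|^2\,\di v_g.
\]
We have $I>0$ because its integrand is positive near $x_0$, and $I<\infty$ by Lemma \ref{lem_energy}.

First, apply Lemma \ref{lem_cac} with $\psi=(h^{-(m-1)/2}-t)_+$. By \eqref{close},
\[
4\|\nabla\psi\|^2\le(m-1)^2(1+\tau)^2h^{-m-1}\|\nabla u\|^2\qquad\text{on }\,\{f>0\}.
\]
Letting $t\searrow0$, monotone convergence gives
\begin{equation}\label{upper_J}
(p-1)\sqrt J\le(m-1)(1+\tau)\sqrt I.
\end{equation}

Second, take $\varphi=f^p(h^{-m}-t)_+$ in \eqref{weak}. By the Cauchy--Schwarz inequality,
\begin{align*}
m\int_{\{h^{-m}>t\}}f^ph^{-m-1}\langle\nabla h,\nabla u\rangle\,\di v_g
&=p\int_Mf^{p-1}(h^{-m}-t)_+\langle\nabla f,\nabla u\rangle\,\di v_g\\
&\le p\int_Mf^{p-1}h^{-m}\|\nabla f\|\,\|\nabla u\|\,\di v_g\le p\sqrt{IJ}.
\end{align*}
Using \eqref{close} on the left-hand side, letting $t\searrow0$ and dividing by $\sqrt I$, we get
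\begin{equation}\label{lower_J}
m(1-\tau)\sqrt I\le p\sqrt J.
\end{equation}

Since $0<I<\infty$, inequalities \eqref{upper_J} and \eqref{lower_J} imply
\[
m(1-\tau)\le\frac{p}{p-1}\,(m-1)(1+\tau)\qquad\forall\,p>2.
\]
As $p\to\infty$ this becomes $(2m-1)\tau\ge1$, contrary to the choice of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $a>0$. By \eqref{sublinear} we have $u\ge-ar$ outside a compact set, so \eqref{lower} holds for some $b$. Lemma \ref{lem_base} then gives \eqref{gradient}. Since $a>0$ is arbitrary, $Du\equiv0$, and $u$ is constant because $M$ is connected.
\end{proof}

\section{Further results}

The argument uses much less than $\Ricc\ge0$. In particular, it does not need volume doubling.

\begin{corollary}\label{cor_poly}
Let $M$ be a connected, complete manifold such that $\vol(B_R)=\mathcal{O}(R^d)$ as $R\to\infty$, for some real number $d\ge2$. Let $u\in C^\infty(M)$ be a solution to \eqref{MSE} that satisfies \eqref{lower} and $\Ricc(Du,Du)\ge0$. Then
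\[
\frac{|Du|}{\sqrt{1+|Du|^2}}\le(2d-3)\,a\qquad\text{on }\,M.
\]
In particular, $u$ is constant if $u_-=o(r)$.
\end{corollary}

\begin{proof}
Inequality \eqref{Jac} still holds. In the proofs of Lemmas \ref{lem_energy} and \ref{lem_base}, the number $m$ serves only as an exponent larger than $1$ for which \eqref{Bishop} is true. Any real $k>d-1$ has both properties, so those proofs give $\|\nabla u\|\le(2k-1)a$. Let $k\searrow d-1$.
\end{proof}

It was conjectured in \cite{cgmr} that if $\Ricc\ge0$ and $M$ carries a non-constant solution with $u_-=\mathcal{O}(r)$, then all tangent cones of $M$ at infinity split off a line. Ding \cite[Theorem 1.3]{ding25} bounded the gradient, and so confirmed the conjecture, when $\limsup u_-/r$ is below a dimensional threshold. His threshold involves the constant in the Harnack inequality of \cite{ding21}. Corollary \ref{cor_poly} provides an explicit one.

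\begin{corollary}\label{cor_linear}
Let $M$ be a connected, complete manifold of dimension $m\ge2$ with $\Ricc\ge0$, and let $u\in C^\infty(M)$ be a non-constant solution to \eqref{MSE}. If
\[
\kappa:=(2m-3)\limsup_{r(x)\to\infty}\frac{u_-(x)}{r(x)}<1,
\]
then $|Du|\le\kappa/\sqrt{1-\kappa^2}$ on $M$, and every tangent cone of $M$ at infinity splits off a line.
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor_poly} with $d=m$ and any $a>\limsup u_-/r$. This gives $|Du|/W\le\kappa$, which is the stated bound. The splitting then follows from \cite[Theorem 8]{cgmr}: if a complete manifold with $\Ricc\ge0$ carries a non-constant solution to \eqref{MSE} with bounded gradient, all its tangent cones at infinity split off a line.
\end{proof}

For $\kappa\ge1$ our estimate carries no information, so the argument does not settle the conjecture for arbitrary linear growth.

\end{document}
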